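\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calG}{{\mathcal{G}}}
\newcommand{\s}{{\mathrm{s}}}
\newcommand{\ti}{\tilde}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Commutation and Spectral Measures]
{Commutation and the Spectral Measures of Schr\"odinger Operators with $L^2$ Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
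The Killip--Simon characterization of the spectral measures of half-line
Schr\"odinger operators with square integrable potentials is derived, together with
an exact half-line sum rule, from a single commutation identity.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper gives a short proof of the theorem of Killip and Simon \cite{KS09} that
identifies the spectral measures of half-line Schr\"odinger operators with $L^2$
potentials. We first set up the notation needed to state it.

Throughout, potentials are real, $L^2$ means $L^2(0,\infty)$ with norm $\norm{\dott}$,
and measures are Borel and finite on bounded sets. For $V\in L^2$, let
$H=-\frac{d^2}{dx^2}+V$ with a Dirichlet condition at $0$. A \emph{solution at energy
$z$} is a solution of $-y''+Vy=zy$. Let $\varphi(\dott,z)$ be the solution with
$\varphi(0)=0$ and $\varphi'(0)=1$. For $z\notin\sigma(H)$, let $\psi(\dott,z)$ be
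the $L^2$ solution with $\psi(0)=1$, and put $m(z)=\psi'(0,z)$. The \emph{spectral
measure} of $V$ is the unique positive measure $\rho$ with
$\int(1+E^2)^{-1}\,d\rho<\infty$ and
\begin{equation}\label{herglotz}
m(z)-m(\zeta)=\int\Bigl[\frac1{E-z}-\frac1{E-\zeta}\Bigr]\,d\rho(E),
\qquad z,\zeta\notin\sigma(H).
\end{equation}
When $V=0$, one has $m(-\kappa^2)=-\kappa$ for $\kappa>0$, and the spectral measure is
$d\rho_0=\pi^{-1}\chi_{[0,\infty)}(E)\sqrt E\,dE$.

Given any positive measure $\rho$, write its Lebesgue decomposition on $[0,\infty)$ as
\[
d\rho=f\,d\rho_0+d\rho_\s .
\]
Let $\nu$ be the signed measure on $(1,\infty)$ for which $\frac2\pi k\,d\nu(k)$
corresponds to $d\rho-d\rho_0$ under $E=k^2$, and let
\[
(M_s\nu)(k)=\sup_{0<L\le1}\frac{\abs\nu([k-L,k+L])}{2L}.
\]
The result to be proved is

\begin{theorem}[Killip--Simon {\cite[Theorem 1.2]{KS09}}]\label{T:KS}
Let $\rho$ be a positive measure on $\bbR$. There is a $V\in L^2$ with spectral
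measure $\rho$ if and only if the following four conditions hold.
\begin{enumerate}
\item[(i)] {\rm(Weyl)} $\supp\rho=[0,\infty)\cup\{E_j\}_{j=1}^N$, where
$0\le N\le\infty$, $E_1<E_2<\dots<0$, and $E_j\to0$ if $N=\infty$.
\item[(ii)] {\rm(Normalization)}
\[
\int_0^\infty\log\Bigl[1+\Bigl(\frac{M_s\nu(k)}{k}\Bigr)^2\Bigr]k^2\,dk<\infty .
\]
\item[(iii)] {\rm(Lieb--Thirring)} $\sum_j\abs{E_j}^{3/2}<\infty$.
\item[(iv)] {\rm(Quasi-Szeg\H{o})}
\[
\int_0^\infty\log\Bigl[\frac f4+\frac12+\frac1{4f}\Bigr]\sqrt E\,dE<\infty .
\]
\end{enumerate}
\end{theorem}

The proof has two independent parts. Both involve the relative entropy
\begin{equation}\label{S}
S(\rho)=\int\Phi(f)\,d\rho_0+\rho_\s([0,\infty)),\qquad \Phi(t)=t-1-\log t\ge0,
\end{equation}
where $\Phi(0)=\infty$. The first part contains all of the spectral theory.

\begin{theorem}\label{T:sum}
Let $\rho$ be a positive measure that obeys {\rm(i)}, and set
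\[
\calE(\rho)=S(\rho)+\sum_j\Bigl[\rho(\{E_j\})+\tfrac43\abs{E_j}^{3/2}\Bigr].
\]
\begin{enumerate}
\item[(a)] If $\rho$ is the spectral measure of $V\in L^2$, then
$\calE(\rho)\le\frac14\norm V^2$.
\item[(b)] If $\calE(\rho)<\infty$, then $\rho$ is the spectral measure of some
$V\in L^2$ with $\frac14\norm V^2\le\calE(\rho)$.
\end{enumerate}
\end{theorem}

The second part concerns measures alone.

\begin{theorem}\label{T:norm}
A positive measure $\rho$ obeys {\rm(ii)} and {\rm(iv)} if and only if $S(\rho)<\infty$.
\end{theorem}

Theorem~\ref{T:KS} follows at once. Indeed, (i) holds for every $V\in L^2$ by Weyl's
theorem on the essential spectrum. Under (i), the sum $\sum\rho(\{E_j\})$ is finite
because the $E_j$ lie in a bounded set. So $\calE(\rho)<\infty$ is equivalent to
(ii)--(iv).

\begin{remarks}
1. The spectral measure determines the potential \cite{Mar}. Hence (a) and (b) combine
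to give, for every $V\in L^2$, the sum rule
\begin{equation}\label{sumrule}
\frac14\int_0^\infty V^2\,dx=\int(f-1-\log f)\,d\rho_0+\rho_\s([0,\infty))
+\sum_j\Bigl[\rho(\{E_j\})+\tfrac43\abs{E_j}^{3/2}\Bigr].
\end{equation}
The uniqueness theorem is used only in this remark. We have not found
\eqref{sumrule} in the literature.

2. The familiar half-line trace formulae contain boundary values of $V$ and integrands
of variable sign, which is why \cite{KS09} works with a whole-line formula. In
\eqref{sumrule} there are no boundary values and every term is nonnegative.
\end{remarks}

The idea behind Theorem~\ref{T:sum} is to modify the spectral measure by explicit
operations whose effect on $\norm V^2$ can be computed exactly. One commutation formula
provides three of them: inserting an eigenvalue, deleting an eigenvalue, and
multiplying $\rho$ by $(E+b^2)/(E+a^2)$. Composing such multiplications and passing to
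weak limits, we can multiply $\rho$ by $e^g$ for any bounded $g$ of bounded support,
and this raises $\frac14\norm V^2$ by at most
\[
\int(e^g-1)\,d\rho-\int g\,d\rho_0 .
\]
Part (a) comes from the fact that the new norm cannot be negative. Part (b) comes from
starting at $V=0$.

The proof in \cite{KS09} passes through an intermediate characterization that involves
the real part of $m$. It uses a factorization of relative Wronskians, semicontinuity
of a scattering integral, the inverse theory of the $A$-function, and
Burkholder--Gundy--Silverstein estimates for the Hilbert transform. None of these is
needed here, nor is any other scattering theory, inverse spectral theorem, or sum rule.
We take as known only the textbook Weyl theory listed at the start of Section~\ref{s2},
the Hardy--Littlewood maximal theorem, and standard real and functional analysis.

Section~\ref{s2} treats solutions at negative energy and weak limits of potentials.
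Section~\ref{s3} proves the commutation identity, and Section~\ref{s4} uses it to
multiply $\rho$ by a general weight. Theorem~\ref{T:sum} is proved in Section~\ref{s5}
and Theorem~\ref{T:norm} in Section~\ref{s6}.

Several ingredients have a long history. The transformations of Section~\ref{s3}, and
their action on solutions and spectral data, are classical. They go back to Darboux and
Crum \cite{Crum}; see Deift \cite{Deift} and Gesztesy--Teschl \cite{GT}. Applied
repeatedly to $V=0$, they produce potentials of Bargmann type \cite{Barg}, which
physicists use to fit scattering data; see the review \cite{BSPS}. Following an
integral of the potential through successive commutations is the method of Schmincke
\cite{Schm} and Benguria--Loss \cite{BL}. Exner, Laptev, and Usman \cite{ELU} applied
it on the half-line. Closest to the present paper is the work of Schimmer \cite{Schi},
who deleted eigenvalues by double commutation to show that the last sum in
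\eqref{sumrule} is at most $\frac14\norm V^2$ when $V\in L^1\cap L^2$. The deletion
case of Corollary~\ref{C:eig} is his identity, without the $L^1$ hypothesis. What we
add is that the same computation for a rational multiplier yields the entropy, and
that weak compactness then yields both directions of the theorem.

Formula \eqref{sumrule} is a continuum counterpart of the $P_2$ sum rule for Jacobi
matrices \cite{KS03}. The role of relative entropy was recognized in that paper, and
our proof of (a) rests on the variational principle for entropy that is used there.
Gamboa, Nagel, and Rouault \cite{GNR} explained the entropy by large deviations, and
the form \eqref{S} appears for block Jacobi operators in \cite{Miss}. The use of
rational weights is in the spirit of Bernstein--Szeg\H{o} approximation. Finally, (a)
implies that $f>0$ a.e., which is the theorem of Deift and Killip \cite{DK}.

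\section{Negative Energies and Weak Limits}\label{s2}

In this section, we show that the spectral measures of potentials in a ball of $L^2$
form a closed set. We also record how solutions at negative energy behave at infinity.

Besides \eqref{herglotz}, we use the following standard facts about $V\in L^2$; see,
e.g., \cite[Chapter 9]{Teschl}.
\begin{itemize}
\item $H$ is selfadjoint and bounded below, its essential spectrum is $[0,\infty)$,
and $\supp\rho=\sigma(H)$.
\item $m$ is analytic off $\sigma(H)$, and $\rho$ is recovered from $m$ by Stieltjes
inversion.
\item $\rho(\{E\})=\norm{\varphi(\dott,E)}^{-2}$, which is read as $0$ if
$\varphi(\dott,E)\notin L^2$.
\item If $E<\inf\sigma(H)$, then $\varphi(\dott,E)$ and $\psi(\dott,E)$ are positive
on $(0,\infty)$.
\end{itemize}

The first lemma is a classical piece of asymptotic integration (cf.\ \cite{Hart}). We
include the proof because it is used again below.

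\begin{lemma}\label{L:asym}
Let $V\in L^2$, let $\kappa>0$, and let $y\not\equiv0$ be a real solution at energy
$-\kappa^2$. Then $y(x)\ne0$ for large $x$. As $x\to\infty$, $y'/y\to-\kappa$ if
$y\in L^2$, and $y'/y\to\kappa$ otherwise.
\end{lemma}

\begin{proof}
Choose $x_0\ge0$ with $\norm V_{L^2(x_0,\infty)}\le\frac12\kappa^{3/2}$. Consider the
continuous real functions $u$ on $[x_0,\infty)$ that vanish at infinity and obey
$\abs u\le\kappa/2$. For these, define
\begin{equation}\label{T}
(Tu)(x)=\int_x^\infty e^{-2\kappa(t-x)}\bigl[u(t)^2-V(t)\bigr]\,dt .
\end{equation}
By the Schwarz inequality, $Tu$ vanishes at infinity and
$\abs{Tu}\le\kappa/8+\kappa/4$. Also
$\norm{Tu_1-Tu_2}_\infty\le\frac12\norm{u_1-u_2}_\infty$. So $T$ has a fixed point
$u$, and $u'=2\kappa u-u^2+V$. It follows that
\[
y_0(x)=\exp\int_{x_0}^x\bigl(u(t)-\kappa\bigr)\,dt
\]
is an exponentially decaying solution at energy $-\kappa^2$, with
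$y_0'/y_0\to-\kappa$.

A solution independent of $y_0$ is a multiple of $y_0Y$, where $Y'=y_0^{-2}$. Here
$Y\to\infty$ and $Y''/Y'\to2\kappa$, so $Y'/Y\to2\kappa$ by l'H\^opital's rule. Thus
the logarithmic derivative of $y_0Y$ tends to $\kappa$, and $y_0Y\notin L^2$.
\end{proof}

Given $\beta\ge1$, we will write
\begin{equation}\label{ealpha}
I=[1-\beta,\infty),\qquad e_\alpha(E)=\frac1{(E+\alpha)(E+\beta)}\quad(\alpha>\beta).
\end{equation}
If $\sigma(H)\subset I$, then \eqref{herglotz} gives
\begin{equation}\label{mdiff}
m(-\beta)-m(-\alpha)=(\alpha-\beta)\int e_\alpha\,d\rho .
\end{equation}

\begin{lemma}\label{L:dense}
Let $g$ be a real continuous function of compact support on $I$, and let
$\varepsilon>0$. There is a finite real linear combination $\ell$ of the $e_\alpha$
with $\abs{g-\ell}\le\varepsilon(E+\beta)^{-2}$ on $I$.
\end{lemma}

\begin{proof}
In the variable $t=(E+\beta)^{-1}$, the function $(E+\beta)^2g$ belongs to $C[0,1]$
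and $(E+\beta)^2e_\alpha=[1+(\alpha-\beta)t]^{-1}$. If a signed measure on $[0,1]$
annihilates the latter functions, then expanding in powers of $\alpha-\beta$ shows
that all its moments vanish, so it is zero. Hence their span is dense in $C[0,1]$.
\end{proof}

We say that $\rho_n\to\rho$ \emph{vaguely} if $\int g\,d\rho_n\to\int g\,d\rho$ for
every continuous $g$ of compact support.

\begin{proposition}\label{P:closed}
Let $\rho_n$ be the spectral measure of $V_n\in L^2$. Suppose that
$\sup_n\norm{V_n}<\infty$ and that $\rho_n\to\rho$ vaguely. Then $\rho$ is the
spectral measure of some $V\in L^2$ with $\norm V\le\liminf\norm{V_n}$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\norm{V_n}$ tends to its lower limit and $V_n$
converges weakly to some $V$. Then $V$ obeys the norm bound. Let $\rho_V$ be its
spectral measure. We must show that $\rho_V=\rho$.

Choose $\kappa_0$ with $\sup_n\norm{V_n}\le\frac12\kappa_0^{3/2}$, and let
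$\kappa\ge\kappa_0$. The construction in Lemma~\ref{L:asym} then works with $x_0=0$,
for $V$ and for each $V_n$. Write $T$, $T_n$ for the maps \eqref{T} and $u$, $u_n$ for
their fixed points. The $L^2$ solutions do not vanish at $0$, so $-\kappa^2$ is not an
eigenvalue of any of these operators. Thus all the spectra lie in $I$ if we take
$\beta=\kappa_0^2+1$. Moreover,
\[
m_n(-\kappa^2)=u_n(0)-\kappa,\qquad m(-\kappa^2)=u(0)-\kappa .
\]
By induction on $j$, weak convergence and dominated convergence give $T_n^j0\to T^j0$
pointwise. Since $\abs{u_n-T_n^j0}$ and $\abs{u-T^j0}$ are at most $2^{-j}\kappa$, we
obtain $m_n(-\kappa^2)\to m(-\kappa^2)$.

By \eqref{mdiff}, $\int e_\alpha\,d\rho_n\to\int e_\alpha\,d\rho_V$ for all
$\alpha>\beta$. As $(E+\beta)^{-2}\le2e_{\beta+1}$ on $I$, the integrals
$\int(E+\beta)^{-2}\,d\rho_n$ are bounded. Lemma~\ref{L:dense} now shows that
$\rho_n\to\rho_V$ vaguely.
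\end{proof}

\section{The Commutation Identity}\label{s3}

This section contains the one computation on which Theorem~\ref{T:sum} rests.

Fix $V\in L^2$ and nonzero real numbers $a,b,c$, of either sign. Let
$\varphi=\varphi(\dott,-b^2)$, and let $v\not\equiv0$ be a real solution at energy
$-a^2$ with
\begin{equation}\label{compat}
c\,v(0)=b^2-a^2 .
\end{equation}
Put $\tau(x)=1+c\int_0^x\varphi v\,dt$. Then
\begin{equation}\label{wronsk}
c\,(\varphi'v-\varphi v')=(b^2-a^2)\,\tau,
\end{equation}
since the two sides have the same derivative and agree at $0$. When $\tau>0$, we define
\[
h=\tau'/\tau,\qquad \ti V=V-2h' .
\]

\begin{proposition}\label{P:comm}
Suppose that $\tau>0$ on $[0,\infty)$ and that, as $x\to\infty$,
\begin{equation}\label{limits}
\varphi'/\varphi\to b,\qquad v'/v\to-a,\qquad h\to b-a .
\end{equation}
Then $\ti V\in L^2$ and
\begin{equation}\label{energy}
\tfrac14\norm{\ti V}^2-\tfrac14\norm V^2=c\,v'(0)+\tfrac23(b^3-a^3).
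\end{equation}
The $m$-function of $\ti V$ is
\begin{equation}\label{mtilde}
\ti m(z)=m(z)+c\,\frac{v(0)m(z)-v'(0)}{z+a^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $p=c\varphi/\tau$. Then $h=pv$, $p(0)=0$, $p'(0)=c$, and $p'=c\varphi'/\tau-hp$.
With \eqref{wronsk}, this gives
\begin{equation}\label{pv}
p'v+pv'=h',\qquad p'v-pv'=b^2-a^2-h^2 .
\end{equation}
Adding these and multiplying by $p$, we get $2hp'=(h'+b^2-a^2-h^2)p$. So
differentiating the formula for $p'$ yields
\begin{equation}\label{peq}
p''=(V+b^2-h^2-h')\,p-2hp'=(\ti V+a^2)\,p .
\end{equation}

Now consider
\[
B=b^2h-\tfrac13h^3-p'v' .
\]
By \eqref{peq} and \eqref{pv},
\begin{align*}
B'&=(b^2-h^2)h'-(V-2h'+a^2)\,pv'-(V+a^2)\,p'v\\
&=h'\,\bigl(b^2-a^2-h^2+2pv'-V\bigr)\\
&=h'(h'-V)=\tfrac14\bigl(\ti V^2-V^2\bigr).
\end{align*}
We have $B(0)=-c\,v'(0)$. By \eqref{limits},
$p'v'=h\,(\varphi'/\varphi-h)\,v'/v\to-a^2(b-a)$, so that
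\[
\lim_{x\to\infty}B(x)=(b-a)\bigl[b^2-\tfrac13(b-a)^2+a^2\bigr]=\tfrac23(b^3-a^3).
\]
Integrating $B'$ proves that $\ti V\in L^2$ and gives \eqref{energy}.

For \eqref{mtilde}, take a real $z<-a^2$ below the spectra of both operators. Let
$\psi=\psi(\dott,z)$ and
\[
\Omega=\frac{v'\psi-v\psi'}{z+a^2},\qquad\ti\psi=\psi-p\,\Omega .
\]
Then $\Omega'=v\psi$. Using \eqref{peq} and $h'=p'v+pv'$, we find
\[
\ti\psi''-(\ti V-z)\ti\psi=2h'\psi-2p'v\psi-p\,(v\psi)'-(z+a^2)\,p\,\Omega=0 .
\]
The ratio $p\,\Omega/\psi=h\,(v'/v-\psi'/\psi)/(z+a^2)$ has a finite limit at
infinity, by \eqref{limits} and Lemma~\ref{L:asym}. Hence $\ti\psi\in L^2$. Since
$\ti\psi(0)=1$, we conclude that $\ti m(z)=\ti\psi'(0)=m(z)-c\,\Omega(0)$. This is
\eqref{mtilde} for such $z$, and analytic continuation gives the rest.
\end{proof}

We apply this with two choices of $v$. In both corollaries, $\rho$ is the spectral
measure of $V\in L^2$.

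\begin{corollary}\label{C:eig}
Let $\kappa>0$. Suppose either that $c>0$ and $\rho(\{-\kappa^2\})=0$, or that
$c=-\rho(\{-\kappa^2\})<0$. Then $\rho+c\,\delta_{-\kappa^2}$ is the spectral measure
of some $\ti V\in L^2$ with
\[
\tfrac14\norm{\ti V}^2-\tfrac14\norm V^2=c\pm\tfrac43\kappa^3,
\]
where the sign is that of $c$.
\end{corollary}

\begin{proof}
Take $v=\varphi=\varphi(\dott,-\kappa^2)$ and $b=-a=\pm\kappa$, again with the sign of
$c$. Then \eqref{compat} holds. In the first case, $\varphi\notin L^2$ and $\tau$
increases from $1$ to $\infty$. In the second, $\varphi\in L^2$ and
$\tau=\norm\varphi^{-2}\int_x^\infty\varphi^2\,dt$ is positive and tends to $0$. In
both cases, $\varphi'/\varphi\to b$ by Lemma~\ref{L:asym}. So $\tau''/\tau'\to2b$, and
$h\to2b=b-a$ by l'H\^opital's rule. Proposition~\ref{P:comm} therefore applies. It
gives the norm identity and $\ti m(z)=m(z)+c/(-\kappa^2-z)$.
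\end{proof}

\begin{corollary}\label{C:mult}
Let $a,b>0$, with $-a^2$ and $-b^2$ below $\inf\sigma(H)$. Then
$\frac{E+b^2}{E+a^2}\,d\rho$ is the spectral measure of some $\ti V\in L^2$ with
\begin{gather}
\tfrac14\norm{\ti V}^2-\tfrac14\norm V^2=(b^2-a^2)\,m(-a^2)+\tfrac23(b^3-a^3),
\label{multnorm}\\
\ti m(z)=m(z)+(b^2-a^2)\int\frac{d\rho(E)}{(E+a^2)(E-z)} .\label{multm}
\end{gather}
\end{corollary}

\begin{proof}
We may assume that $a\ne b$. Take $v=\psi(\dott,-a^2)$ and $c=b^2-a^2$, so that
\eqref{compat} holds. As $\varphi\notin L^2$ and $v\in L^2$, Lemma~\ref{L:asym} gives
the first two limits in \eqref{limits}. Both $\varphi$ and $v$ are positive on
$(0,\infty)$, so $\tau$ is monotone. By \eqref{wronsk},
\[
\tau=\varphi v\,\bigl(\varphi'/\varphi-v'/v\bigr),
\]
and the bracket tends to $a+b>0$. Thus $\tau$ is positive at $0$ and near infinity,
and hence everywhere. Also $h=c\,\varphi v/\tau\to c/(a+b)=b-a$.

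Now \eqref{multnorm} is \eqref{energy}, and \eqref{multm} follows from \eqref{mtilde}
and \eqref{herglotz}. By \eqref{multm}, the new spectral measure is
$[1+(b^2-a^2)/(E+a^2)]\,d\rho$.
\end{proof}

\section{Multiplying by a Weight}\label{s4}

Here we pass from rational multipliers to general ones. The outcome takes the place of
the step-by-step sum rule in \cite{KS09}.

\begin{theorem}\label{T:weight}
Let $\rho$ be the spectral measure of $V\in L^2$, and let $g$ be a bounded real Borel
function of bounded support. Then $e^g\,d\rho$ is the spectral measure of some
$\ti V\in L^2$ with
\begin{equation}\label{weight}
\tfrac14\norm{\ti V}^2\le\tfrac14\norm V^2+\int(e^g-1)\,d\rho-\int g\,d\rho_0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\beta\ge1$ so large that $\sigma(H)\subset I$, in the notation \eqref{ealpha}.
Let $\calG$ be the class of real Borel functions $g$ on $I$, with $(E+\beta)^2g$
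bounded, for which the conclusion of the theorem holds for \emph{every} $L^2$
potential whose spectrum lies in $I$. The integrals in \eqref{weight} converge
absolutely for such $g$.

\smallskip\noindent
\textbf{Step 1.} \emph{$\calG$ is closed under addition.}
Apply \eqref{weight} to $\rho$ and $g_1$, and then to $e^{g_1}d\rho$ and $g_2$. The
two inequalities add, because $(e^{g_1}-1)+(e^{g_2}-1)e^{g_1}=e^{g_1+g_2}-1$.

\smallskip\noindent
\textbf{Step 2.} \emph{If $g_n\in\calG$, $\abs{g_n}\le C(E+\beta)^{-2}$, and
$g_n\to g$ pointwise, then $g\in\calG$.}
By dominated convergence, $e^{g_n}d\rho\to e^gd\rho$ vaguely, and the right side of
\eqref{weight} for $g_n$ converges to that for $g$. Now use
Proposition~\ref{P:closed}.

\smallskip\noindent
\textbf{Step 3.} \emph{For $\alpha>\beta$ and $\abs s<1$, $\calG$ contains $\log q$,
where}
\[
q(E)=\frac{E+\alpha+s}{E+\alpha}\cdot\frac{E+\beta-s}{E+\beta}
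=1+s(\beta-\alpha-s)\,e_\alpha(E).
\]
Apply Corollary~\ref{C:mult} with $(a^2,b^2)=(\alpha,\alpha+s)$ and then with
$(a^2,b^2)=(\beta,\beta-s)$. This is permitted because the first application does not
change the spectrum. We obtain a potential $\ti V$ with spectral measure $q\,d\rho$
and
\begin{equation}\label{twostep}
\tfrac14\norm{\ti V}^2-\tfrac14\norm V^2=s\,m(-\alpha)-s\,m_1(-\beta)+D,
\end{equation}
where $m_1$ is the intermediate $m$-function and
\[
D=\tfrac23\bigl[(\alpha+s)^{3/2}-\alpha^{3/2}+(\beta-s)^{3/2}-\beta^{3/2}\bigr].
\]
By \eqref{multm}, $m_1(-\beta)=m(-\beta)+s\int e_\alpha\,d\rho$. Hence, by
\eqref{mdiff},
\[
s\,m(-\alpha)-s\,m_1(-\beta)=s(\beta-\alpha-s)\int e_\alpha\,d\rho=\int(q-1)\,d\rho .
\]
On the other hand, Fubini's theorem and \eqref{herglotz} for $V=0$ give
\begin{align*}
\int\log q\,d\rho_0
&=\int_0^s\!\!\int\Bigl[\frac1{E+\alpha+t}-\frac1{E+\beta-t}\Bigr]d\rho_0(E)\,dt\\
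&=\int_0^s\bigl[\sqrt{\beta-t}-\sqrt{\alpha+t}\,\bigr]\,dt=-D .
\end{align*}
So \eqref{twostep} is precisely \eqref{weight} for $g=\log q$, with equality.

\smallskip\noindent
\textbf{Step 4.} \emph{Conclusion.}
Let $r\in\bbR$, and let $q_n$ be the function of Step~3 with $s=r/[n(\beta-\alpha)]$
and $n$ large. Then $n\log q_n\in\calG$ by Step~1, and $n\log q_n\to r\,e_\alpha$ in
the manner of Step~2. Thus $\calG$ contains every real linear combination of the
$e_\alpha$. By Lemma~\ref{L:dense} and Step~2, it contains every continuous function
of compact support.

Finally, let $\rho$ and $g$ be as in the theorem. Choose uniformly bounded continuous
functions $g_n$, supported in a fixed compact set, with $g_n\to g$ almost everywhere
for $\rho+\rho_0$. The argument of Step~2, for this $\rho$, completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:sum}}\label{s5}

Each half of the theorem now follows from Corollary~\ref{C:eig} and
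Theorem~\ref{T:weight}.

\subsection*{(a) From the potential to the measure}
Let $n\le N$ be finite. Delete the eigenvalues $E_1,\dots,E_n$ by
Corollary~\ref{C:eig}, which leaves $\rho$ unchanged on $[0,\infty)$. Then apply
Theorem~\ref{T:weight} with a function $g$ that vanishes on $(-\infty,0)$. The
resulting potential has nonnegative norm, so
\begin{equation}\label{dual}
\sum_{j\le n}\Bigl[\rho(\{E_j\})+\tfrac43\abs{E_j}^{3/2}\Bigr]
+\int(1-e^g)\,d\rho+\int g\,d\rho_0\le\tfrac14\norm V^2 .
\end{equation}

Let $Z\subset[0,\infty)$ be a Borel set of Lebesgue measure zero that carries
$\rho_\s$. For $R>1$, let $f_R=\min\{\max\{f,R^{-1}\},R\}$. Take $g=-\log f_R$ on
$[0,R]\setminus Z$, $g=-R$ on $[0,R]\cap Z$, and $g=0$ elsewhere. The two integrals in
\eqref{dual} then add up to
\[
\int_0^R\Bigl[f-\frac f{f_R}-\log f_R\Bigr]d\rho_0+(1-e^{-R})\,\rho_\s([0,R]).
\]
The function $t\mapsto f-f/t-\log t$ vanishes at $t=1$ and has derivative $(f-t)/t^2$,
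so it increases as $t$ moves from $1$ toward $f$. Hence the integrand is nonnegative
and increases to $\Phi(f)$ as $R\to\infty$. By monotone convergence, the whole
expression tends to $S(\rho)$. Letting $n\to N$ gives
$\calE(\rho)\le\frac14\norm V^2$. \qed

\subsection*{(b) From the measure to the potential}
Divide $[0,n)$ into half-open intervals $J$ of length $1/n$. Let
$f_n=\rho(J)/\rho_0(J)$ on each $J$, and let $f_n=1$ elsewhere. By (i), $f_n>0$, so
$\log f_n$ is a bounded function of bounded support. By Jensen's inequality,
$\int_J\log f\,d\rho_0\le\int_J\log f_n\,d\rho_0$. Therefore
\[
\int_J\Phi(f_n)\,d\rho_0=\rho(J)-\rho_0(J)-\int_J\log f_n\,d\rho_0
\le\int_J\Phi(f)\,d\rho_0+\rho_\s(J).
\]
Summing over $J$ gives $\int\Phi(f_n)\,d\rho_0\le S(\rho)$.

Apply Theorem~\ref{T:weight} to the zero potential with $g=\log f_n$. This produces a
potential with spectral measure $f_n\,d\rho_0$ whose squared norm is at most
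$4\int\Phi(f_n)\,d\rho_0$. Next insert eigenvalues by Corollary~\ref{C:eig}. We arrive
at a potential $V_n$ with $\frac14\norm{V_n}^2\le\calE(\rho)$ and spectral measure
\[
d\rho_n=f_n\,d\rho_0+\sum_{j\le\min\{n,N\}}\rho(\{E_j\})\,\delta_{E_j}.
\]
Since $\rho_n(J)=\rho(J)$ for each $J$ and $\sum\rho(\{E_j\})<\infty$, we have
$\rho_n\to\rho$ vaguely. Proposition~\ref{P:closed} supplies the required $V$. \qed

\section{The Normalization Condition}\label{s6}

It remains to prove Theorem~\ref{T:norm}. We use the maximal theorem and the
differentiation of measures \cite[Chapters 7 and 8]{Rudin}. In the converse direction,
we also use the idea behind Stein's reverse weak-type inequality \cite{Stein}. The
letter $C$ denotes absolute constants.

Write $\Psi(t)=\log[(1+t)^2/(4t)]\ge0$, so that (iv) reads
$\int\Psi(f)\,d\rho_0<\infty$. We need the bounds
\begin{equation}\label{elem}
\begin{aligned}
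&\Psi(t)\le\Phi(t) &&\text{for } t\ge0,\\
&(t-1)^2\le C\Phi(t)\ \text{ and }\ \Phi(t)\le C\Psi(t) &&\text{for } 0\le t\le2,\\
&\Phi(t)\le t-1\le C\Phi(t) &&\text{for } t\ge2 .
\end{aligned}
\end{equation}
The first is the inequality $2\log\frac{1+t}2\le t-1$. For the others, note that
$\Phi$ and $\Psi$ vanish only at $t=1$, both to exactly second order; that both are
asymptotic to $-\log t$ at $0$; and that $\Phi(t)/t\to1$ at infinity.

In the variable $k$, we have $d\rho_0=\frac2\pi k^2\,dk$ and
\[
d\nu=k\,[f(k^2)-1]\,dk+d\nu_\s\qquad(k>1),
\]
where $\frac2\pi k\,d\nu_\s$ corresponds to $d\rho_\s$. Split $\nu=\nu_1+\nu_2$, where
$\nu_1$ is the absolutely continuous part of $\nu$ restricted to $\{f(k^2)\le2\}$.
Then $\nu_2\ge0$ and
\begin{equation}\label{nu2}
\frac2\pi\int k\,d\nu_2=\int_{\{E>1,\ f>2\}}(f-1)\,d\rho_0+\rho_\s((1,\infty)).
\end{equation}

\subsection*{$S(\rho)<\infty$ implies (ii) and (iv)}
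By \eqref{elem}, condition (iv) holds, $\nu_1$ has a density in $L^2(dk)$, and
$\int k\,d\nu_2<\infty$. Since $1+(x+y)^2\le(1+2x^2)(1+y^2)^2$, the integrand in (ii)
is at most
\begin{equation}\label{split}
2\,(M_s\nu_1)^2+2k^2\log\bigl[1+k^{-2}(M_s\nu_2)^2\bigr].
\end{equation}
The first term is integrable, because the Hardy--Littlewood maximal operator $M$ is
bounded on $L^2$.

For the second term, note that the weak-type inequality gives, for every finite
positive measure $\mu$,
\[
\int\log\bigl[1+(M\mu)^2\bigr]\,dk
=\int_0^\infty\frac{2\lambda}{1+\lambda^2}\,\abs{\{M\mu>\lambda\}}\,d\lambda
\le C\mu(\bbR).
\]
For $n\ge0$, let $\mu_n$ be the restriction of $(n+1)^{-1}\nu_2$ to $[n-1,n+2]$. On
$[n,n+1]$ we have $M_s\nu_2\le(n+1)M\mu_n$. As $k^2\log(1+x^2/k^2)$ is increasing in
$k$, the integral over $[n,n+1]$ of the second term in \eqref{split} is at most
\[
2(n+1)^2\int\log\bigl[1+(M\mu_n)^2\bigr]\,dk\le C(n+1)\,\nu_2([n-1,n+2]).
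\]
The sum over $n$ is at most $C\int k\,d\nu_2<\infty$. This proves (ii). \qed

\subsection*{(ii) and (iv) imply $S(\rho)<\infty$}
By \eqref{elem},
\[
S(\rho)\le C\int\Psi(f)\,d\rho_0+\int_{\{f>2\}}(f-1)\,d\rho_0+\rho_\s([0,\infty)).
\]
The first term is finite by (iv), and $\rho([0,1])<\infty$. So by \eqref{nu2}, it
suffices to show that $\int k\,d\nu_2<\infty$.

By (ii), the set $\{k>1:M_s\nu(k)>k\}$ has finite measure with respect to $k^2\,dk$.
Enclose it in an open set $U\subset(1,\infty)$ with $\int_Uk^2\,dk<\infty$. On
$(1,\infty)\setminus U$ we have $M_s\nu(k)\le k$. By Lebesgue's differentiation
theorem, $f(k^2)\le2$ almost everywhere on this set. The set also has no
$\nu_\s$-mass, since the symmetric derivative of $\nu_\s$ is infinite $\nu_\s$-almost
everywhere. Thus $\nu_2$ is carried by $U$.

The components of $U$ are bounded intervals $(k_1,k_1+L)$, and all but finitely many
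of them have $k_1>1$ and $L\le1$. For such a component, $k_1\notin U$, so its
$\nu_2$-mass is at most $2L\,M_s\nu(k_1)\le2Lk_1$. Hence
\[
\int_{(k_1,k_1+L)}k\,d\nu_2\le4Lk_1^2\le4\int_{k_1}^{k_1+L}k^2\,dk .
\]
These bounds have a finite sum, and each of the finitely many remaining components
contributes a finite amount. Therefore $\int k\,d\nu_2<\infty$. \qed

\smallskip
This completes the proof of Theorem~\ref{T:norm}, and with it that of
Theorem~\ref{T:KS}.

\end{document}
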